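\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.3cm}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathfrak E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\inn}{{\rm int}}

\begin{document}
\title[Equilateral spectral representations]{Equilateral spectral
representations, Kazhdan--Lusztig cells and finite buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivrissimtzis and Peyerimhoff proved that a smooth eigenvalue function of
constant multiplicity on a vertex transitive graph is critical exactly where
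its spectral representation is equilateral. We prove a version for every
continuous eigenvalue function on every finite connected graph. For finite
Coxeter groups and buildings with equal parameters, we show that the
correspondence holds globally for the highest eigenvalue of each two-sided
Kazhdan--Lusztig cell, and that these eigenvalues are strictly ordered by the
cell order. For the second highest eigenvalue, we find the eigenspace and the
unique critical point on the partial flags of any finite group with an
irreducible $BN$-pair. As an application, each of the thirteen Archimedean
solids is the spectral representation at the unique critical point.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper is about the relation, found in \cite{IP}, between critical points
of eigenvalue functions and {\em equilateral spectral representations}. That
result is local, and it assumes a smooth eigenvalue of constant multiplicity.
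Theorem \ref{thm:gen} removes these assumptions. Theorems \ref{thm:cells} and
\ref{thm:flags} give global statements for Coxeter groups and buildings.
Earlier global results for Coxeter groups concern the second highest
eigenvalue, whereas Theorem \ref{thm:cells} treats one eigenvalue function for
every two-sided cell.

\subsection{Basic notation}
Let $G=(V,E)$ be a finite, connected, simple graph with $n$ vertices, and let
$l^2(G)$ be the Euclidean space of real functions on $V$. Let a finite group
$\Gamma$ act on $G$, with edge orbits $E_1,\dots,E_N$. Put $m_j=2|E_j|/n$, and
let $L_j$ be the Laplacian of $(V,E_j)$, so that
$$\langle L_jf,f\rangle=\sum_{\{u,u'\}\in E_j}(f(u)-f(u'))^2.$$
For $X=(x_j)\in\R^N$ we write $L_X=\sum_jx_jL_j$ and $P_X=\Id-L_X$. The simplex
of weights and its tangent space are
$$\Delta=\Big\{X \;\Big|\; x_j\ge0,\ \sum_jm_jx_j=1\Big\},\qquad
T\Delta=\Big\{\xi\;\Big|\; \sum_jm_j\xi_j=0\Big\}.$$
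If $\Gamma$ is vertex transitive and $X\in\Delta$, then $P_X$ is the random walk
which crosses each edge of $E_j$ with probability $x_j$. The second highest
eigenvalue $\lambda_1(X)$ of $P_X$ is a maximum of Rayleigh quotients, hence
convex on $\Delta$.

An {\em eigenvalue function} on an open set $U\subset\inn(\Delta)$ is any
function $\lambda$ such that $\lambda(X)$ is an eigenvalue of $P_X$ for all
$X\in U$. We denote the eigenspace by $\E_\lambda(X)$.

\subsection{Spectral representations}
Let $F\ne0$ be a $\Gamma$-invariant subspace of $l^2(G)$ with orthonormal basis
$\phi_1,\dots,\phi_k$, and put
$$\Phi_F:V\to\R^k,\qquad \Phi_F(u)=\sqrt{n/k}\,(\phi_1(u),\dots,\phi_k(u)).$$
We call $\Phi_F$ a {\em spectral representation} if $F$ lies in an eigenspace of
$P_X$. The map is equivariant, so the images of all edges in $E_j$ have the same
squared length $\ell_j(F)$. Summing over these edges gives
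\begin{equation}\label{eq:trace}
\frac1k\sum_{r=1}^k\langle L_j\phi_r,\phi_r\rangle=\frac12\,m_j\,\ell_j(F).
\end{equation}
A map $V\to\R^k$ is {\em equilateral} if the images of all edges have the same
length.

Theorem 1.3 of \cite{IP} states the following. If $\Gamma$ is vertex transitive
and $\lambda$ is smooth with constant multiplicity $k\ge2$, then $X_0$ is
critical if and only if $\Phi_F$ is equilateral for $F=\E_\lambda(X_0)$. For the
two extreme non-trivial eigenvalues, convexity allows one to dispense with these
hypotheses: interior optima are characterised by equilateral maps whose
coordinates are eigenfunctions. See \cite{JR,GHW,ST,GST} and, for a treatment by
subdifferentials, \cite{Niu}. For higher eigenvalues on manifolds, Petrides and
Tewodrose \cite{PT} derive geometric consequences of criticality from Clarke's
subdifferential.

\subsection{Arbitrary eigenvalue functions}
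Where eigenvalues cross, the full eigenspace has to be replaced by the part
which belongs to the given function.

\begin{dfn}
Let $X_i\to X_0$ in $U$. A {\em limit space} of $\lambda$ along $(X_i)$ is a limit,
in a Grassmannian, of a subsequence of the spaces $\E_\lambda(X_i)$. It is
{\em regular} if every $P_{X_i}$ has as many distinct eigenvalues as is possible
on $\Delta$.
\end{dfn}

Limit spaces exist by compactness and are $\Gamma$-invariant. They lie in
$\E_\lambda(X_0)$ if $\lambda$ is continuous at $X_0$.

\begin{thm}\label{thm:gen}
Let $\lambda$ be an eigenvalue function on $U$, and let $X_0\in U$.
\begin{itemize}
\item[(a)] Suppose that $\lambda$ is differentiable at $X_0$. Then for all $\xi$
outside a proper algebraic subset of $T\Delta$ the following holds. If $F\ne0$ is
a $\Gamma$-invariant subspace of a limit space along $X_0+t_i\xi$, where
$0\neq t_i\to0$, then
\begin{equation}\label{eq:grad}
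d\lambda_{X_0}(\eta)=-\frac12\sum_jm_j\eta_j\,\ell_j(F)
\qquad\text{for all }\eta\in T\Delta .
\end{equation}
Hence $X_0$ is critical if and only if $\Phi_F$ is equilateral.
\item[(b)] Suppose that $\lambda$ is continuous on $U$. Then it is locally
Lipschitz. Its Clarke subdifferential at $X_0$ contains $0$ if and only if there
are regular limit spaces $F_1,\dots,F_r$ at $X_0$, with $r\le N$, and numbers
$c_i>0$ such that $(c_1\Phi_{F_1},\dots,c_r\Phi_{F_r})$ is equilateral.
\end{itemize}
\end{thm}

\begin{rmks}
(a) If the multiplicity is constant, the only limit space is $\E_\lambda(X_0)$,
and we recover \cite[Theorem 1.3]{IP}. In general, $F$ in part (a) can be chosen
irreducible. So every critical point of a differentiable eigenvalue function
yields an irreducible equilateral spectral representation.

(b) For the full eigenspace, both implications fail. Let
$\Gamma=\mathbb Z_6^2$ act on its standard Cayley graph. The eigenvalues are
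$2x_1\cos a+2x_2\cos b$ with $a,b\in\frac\pi3\mathbb Z$. The choice $a=b=\pi/3$
gives $\lambda\equiv1/2$, which is critical everywhere. At $(3/8,1/8)$ its
eigenspace acquires one more function, with $(a,b)=(0,\pi)$, and then
$\ell_1<\ell_2$. At $(1/4,1/4)$ every full eigenspace is equilateral by symmetry,
but $2x_1-2x_2$ has no critical point.
\end{rmks}

\subsection{Finite Coxeter groups and buildings}\label{subsec:cox}
Let $(W,S)$ be a finite Coxeter system. We treat two cases together. In the
{\em thin} case, $\Gamma=W$ and $B=\{e\}$. In the {\em thick} case, $\Gamma$ is a
finite group with a $BN$-pair of type $(W,S)$. The graph $G_\emptyset$ has vertex
set $\Gamma/B$, and $gB$, $g'B$ are joined by an edge of class $s\in S$ if
$g^{-1}g'\in BsB$. It is $\Cay(W,S)$ or the chamber graph of a building. Each
vertex lies on $q_s=|BsB|/|B|$ edges of class $s$.

Let $T_s$ be the adjacency operator of class $s$, so that $P_X=\sum_sx_sT_s$. The
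algebra $\cH$ of all operators commuting with $\Gamma$ is the Hecke algebra. It is
generated by the $T_s$, with the braid relations and $(T_s-q_s)(T_s+1)=0$ as
defining relations \cite[Section 8.4]{GP}. It is closed under transposition,
hence semisimple. For $J\subset S$, let $B_J=BW_JB$, and let $e_J\in\cH$ be the
orthogonal projection onto the functions which factor through $\Gamma/B_J$.

For the rest of this subsection, assume $q_s=q$ for all $s$. This covers all
finite Coxeter groups ($q=1$) and all split groups over $\mathbb F_q$. Let
$(b_w)_{w\in W}$ be the Kazhdan--Lusztig basis $(C'_w)$ of $\cH$. We say that $b_w$
{\em occurs} in an element if its coefficient there is non-zero. We use two
facts.
\begin{itemize}
\item[(K1)] $b_e=\Id$, $b_s=q^{-1/2}(T_s+\Id)$ and $b_w^\top=b_{w^{-1}}$. If
$w=s_1\cdots s_l$ is reduced, then $b_w$ occurs in $b_{s_1}\cdots b_{s_l}$. The
projection $e_J$ is a positive multiple of a basis element \cite{KL}.
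\item[(K2)] Every product $b_xb_y$ is a non-negative combination of the $b_w$
(Elias and Williamson \cite[Corollary 1.2]{EW}).
\end{itemize}

Write $x\le y$ if $b_y$ occurs in $b_ub_xb_{u'}$ for some $u,u'\in W$. This is a
preorder, opposite to that of \cite{KL}, and its classes are the {\em two-sided
cells}. For a cell $\bc$, the ideals $I_{\ge\bc}$ and $I_{>\bc}$ are spanned by the
$b_w$ with $w\ge\bc$ and $w>\bc$. There is a unique ideal $\cH_\bc$ with
$I_{\ge\bc}=\cH_\bc\oplus I_{>\bc}$, and
$$l^2(G_\emptyset)=\bigoplus_\bc \cH_\bc\,l^2(G_\emptyset).$$
We call the summands {\em blocks}. The largest cell consists of the longest
element $w_0$, and its block consists of the constants. For $\Gamma=W=S_n$, the
blocks are the isotypic components, and the cell order is the dominance order on
partitions.

Let $\lambda_\bc(X)$ be the highest eigenvalue of $P_X$ on the block of $\bc$, and
let $F_\bc(X)$ be its eigenspace within that block.

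\begin{thm}\label{thm:cells}
Let $\bc$ be any two-sided cell, and let $X\in\inn(\Delta)$.
\begin{itemize}
\item[(a)] $F_\bc(X)$ is an irreducible representation of $\Gamma$, whose
isomorphism class does not depend on $X$. The function $\lambda_\bc$ is convex on
$\Delta$ and analytic on $\inn(\Delta)$.
\item[(b)] If $\bc<\bc'$, then $\lambda_\bc(X)<\lambda_{\bc'}(X)$.
\item[(c)] The following are equivalent: $X$ is a critical point of $\lambda_\bc$;
$X$ is a global minimum of $\lambda_\bc$; $\Phi_{F_\bc(X)}$ is equilateral.
\item[(d)] If $\bc\ne\{w_0\}$ and no $e_J$ with $J\subsetneq S$ vanishes on the
block of $\bc$, then there is exactly one such point.
\end{itemize}
\end{thm}

For a wider class of operators, the ordering in (b) characterises the cell order.
Call $h=\sum_wh_wb_w$ {\em positive} if $h_w=h_{w^{-1}}\ge0$ for all $w$. Let
$\rho_\bc(h)$ be its highest eigenvalue on the block of $\bc$.

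\begin{prop}\label{prop:pos}
{\rm (a)} Let $h$ be positive, with $h_s>0$ for all $s\in S$. Then the eigenspace
of $\rho_\bc(h)$ within the block of $\bc$ is irreducible, and $\bc<\bc'$ implies
$\rho_\bc(h)<\rho_{\bc'}(h)$.

{\rm (b)} We have $\rho_\bc(h)\le\rho_{\bc'}(h)$ for all positive $h$ if and only if
$\bc\le\bc'$.
\end{prop}

\begin{rmks}
(a) The use of Perron--Frobenius theory inside one cell is due to Kildetoft and
Mazorchuk \cite{KM}; see also Lusztig \cite{Lus}. The irreducibility statements
above are a variant of their results. By \cite[Section 6.3]{KM}, if $\Gamma$ is a
Weyl group, then $F_\bc(X)$ is Lusztig's special representation attached to
$\bc$. The new point is the strict comparison of {\em different} cells. For
$\Gamma=S_n$ and adjacent transpositions, such a comparison is known as the
ordering of energy levels of spin chains \cite{LM,Hak,NSS}. We know of no earlier
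version for general Coxeter groups or buildings.

(b) For $\Gamma=S_n$, Theorem \ref{thm:cells}(b) has a converse. Suppose that
$\lambda_\mu\le\lambda_\nu$ on $\Delta$, where $\mu\ne(1^n)$. Weights supported
exactly on the generators of the Young subgroup $S_\mu$ give
$\lambda_\mu=\lambda_\nu=1$. So the Specht module of $\nu$ has an $S_\mu$-fixed
vector, and $\nu$ dominates $\mu$. We do not know whether this converse holds in
all types.

(c) For $\Gamma=W=E_8$, the harmonic polynomials of degrees $1,2,3$ form special
representations (see \cite{GP}). Zonal harmonics provide the fixed vectors needed
in (d). So $\Cay(E_8,S)$ has equilateral spectral representations in dimensions
$8$, $35$ and $112$, each at the unique minimum of its eigenvalue function.

(d) Blocks cannot be replaced by isotypic components. For $\Gamma=W=D_4$, let
$\mu_1\le\dots\le\mu_4$ be the eigenvalues of $L_X$ on the reflection
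representation. On its exterior square, which is irreducible, $P_X$ has the
eigenvalues $1-\mu_i-\mu_j$, $i<j$. For equal weights $\mu_2=\mu_3$, so the
highest one is not simple.
\end{rmks}

\subsection{Partial flags and Archimedean solids}
Now let $W$ be irreducible, and allow arbitrary parameters $q_s$. Fix
$J\subsetneq S$ and put $K=S\setminus J$. The graph $G_J$ has vertex set
$\Gamma/B_J$, with an edge of class $s\in K$ between $gB_J$ and $g'B_J$ if
$g^{-1}g'\in B_JsB_J$. In the thin case, these graphs are the one-skeleta of the
Wythoff polytopes. The thick case includes the Grassmann graphs and the dual
polar graphs.

Let $m(s,t)$ be the order of $st$. For $s\ne t$, put $\kappa_{st}=0$ if $m(s,t)=2$,
and otherwise
$$\kappa_{st}=\left(\frac{q_s+q_t+2\sqrt{q_sq_t}\,\cos(2\pi/m(s,t))}
{(q_s+1)(q_t+1)}\right)^{1/2}.$$
Let $M$ be the $S\times S$ matrix with $M_{ss}=1$ and $M_{st}=-\kappa_{st}$. We will
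see that $M^{-1}$ exists and has positive entries. Let $C$ be the $K\times K$
submatrix of $M^{-1}$. For $s\in K$ put
$$\beta_s=\sqrt{q_s/(q_s+1)},\qquad y_s=m_sx_s/\beta_s^2,$$
and let $\mathbf y={\rm diag}(y_s)$.

\begin{thm}\label{thm:flags}
Let $G=G_J$, and write $F(X)=\E_{\lambda_1}(X)$.
\begin{itemize}
\item[(a)] For $X\in\inn(\Delta)$, the number $1/(1-\lambda_1(X))$ is the
Perron--Frobenius eigenvalue of $\mathbf y^{-1}C$. The space $F(X)$ is an
irreducible representation of $\Gamma$, whose class depends neither on $X$ nor
on $J$.
\item[(b)] Every choice of positive edge lengths, one for each class, is realised
up to scale by $\Phi_{F(X)}$ for exactly one $X\in\inn(\Delta)$.
\item[(c)] The analytic function $\lambda_1$ has exactly one critical point $X_0$
in $\inn(\Delta)$. It is the only minimum of $\lambda_1$ on $\Delta$, and the only
interior point at which $\Phi_{F(X)}$ is equilateral. It is given by
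$$m_sx_s=\frac{\beta_s\,(C\beta)_s}{\beta^\top C\beta},\qquad
\lambda_1(X_0)=1-\frac1{\beta^\top C\beta}.$$
\end{itemize}
\end{thm}

\begin{cor}\label{cor:arch}
Let $G$ be the one-skeleton of any of the thirteen Archimedean solids, and let
$\Gamma$ be the symmetry group of the solid. On $\inn(\Delta)$, the function
$\lambda_1$ is analytic, has multiplicity three, and has exactly one critical
point $X_0$. This point is a global minimum, and the spectral representation at
$X_0$ is the solid itself. If the solid with unit edges has circumradius $r$,
then $\lambda_1(X_0)=1-1/(2r^2)$.
\end{cor}

\begin{rmks}
(a) The thin case with $J=\emptyset$ is not new. The eigenvalue was found in
\cite{IP} by a method of Kassabov \cite{Kas}, and its multiplicity was determined
there for $A_3$, $B_3$ and $H_3$. Ivrissimtzis, Lange, Liu and Peyerimhoff
\cite{ILLP} then treated the permutahedra of all irreducible Coxeter groups, using
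Izmestiev's matrices \cite{Izm}. These matrices also give Winter's theorem on
edge transitive polytopes \cite{Win}, and they offer another route to the thin
case. Optimal weights for several individual solids appear in \cite{GKKN}.

Our proof uses no convex geometry, which is why it covers the thick case. It
refines the angle method of \cite{DJ,Kas} by auxiliary vectors for the generators
in $J$ and by an analysis of equality.

(b) It is natural to hope for Theorem \ref{thm:cells} on all the graphs $G_J$. For
equal parameters, the weak ordering does hold between blocks which meet
$l^2(G_J)$: apply Proposition \ref{prop:pos}(b) to the positive semidefinite
operator $\sum_sy_se_Jb_se_J$. However, {\em both irreducibility and strictness
fail}. Take $\Gamma=W=S_8$ and
$W_J=S_2\times S_1\times S_2\times S_1\times S_2$. The edges of class $s$ form
disjoint triangles, the fibres of $W/W_J\to W/W_{J\cup\{s\}}$. The group
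$W_{J\cup\{s\}}$ has four factors, so it fixes no non-zero vector in a Specht
module with five rows. Hence $P_X=-\frac12\Id$, for all $X$, on the components of
$(4,1^4)$, $(3,2,1^3)$ and $(2^3,1^2)$. These partitions form a chain, and they
occur in $l^2(G_J)$ with multiplicities $1$, $2$, $1$.

(c) For unequal parameters, (K2) is not available, and we have no analogue of
Theorem \ref{thm:cells}.
\end{rmks}

\subsection{Structure of the article}
Theorem \ref{thm:gen} is proved in Section \ref{sec:gen}. Section \ref{sec:cells}
contains the proofs of Proposition \ref{prop:pos} and Theorem \ref{thm:cells}.
Section \ref{sec:flags}, which does not use Kazhdan--Lusztig theory, proves
Theorem \ref{thm:flags}. The Archimedean solids are treated in Section
\ref{sec:arch}.

\section{Proofs of the general results}\label{sec:gen}

We need a classical observation on spaces of matrices (see Flanders \cite{Fla}).

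\begin{lem}\label{lem:rank}
Let $A$ have maximal rank in a linear space of real symmetric matrices. Then
$\langle A'f,f\rangle=0$ for every $A'$ in this space and every $f\in\ker A$.
\end{lem}

{\bf Proof:} With respect to $\ker A\oplus(\ker A)^\perp$, we have
$$A+\epsilon A'=\begin{pmatrix}\epsilon A'_{11}&\epsilon A'_{12}\\
\epsilon A'_{21}&A_{22}+\epsilon A'_{22}\end{pmatrix}$$
with $A_{22}$ invertible. The rank cannot exceed that of $A_{22}$. So for small
$\epsilon$ the Schur complement $\epsilon A'_{11}+O(\epsilon^2)$ vanishes, and
$A'_{11}=0$. \EPf

{\bf Proof of Theorem \ref{thm:gen}:} (a) Let $\E=\E_\lambda(X_0)$. For
$\eta\in T\Delta$, let $A(\eta)$ be the compression of
$L_\eta+d\lambda_{X_0}(\eta)\Id$ to $\E$. This operator is symmetric and linear in
$\eta$. Its rank is maximal outside a proper algebraic subset of $T\Delta$, and we
take $\xi$ outside this subset.

Let $f\in F$ be a unit vector. After passing to a subsequence, $f=\lim f_i$ with
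$f_i\in\E_\lambda(X_i)$ and $X_i=X_0+t_i\xi$. For $g\in\E$, the symmetry of
$P_{X_0}$ gives
$$-t_i\langle L_\xi f_i,g\rangle=(\lambda(X_i)-\lambda(X_0))\langle f_i,g\rangle .$$
Dividing by $t_i$ and passing to the limit, we obtain $A(\xi)f=0$. By Lemma
\ref{lem:rank}, $d\lambda_{X_0}(\eta)=-\langle L_\eta f,f\rangle$ for all $\eta$.
Averaging over an orthonormal basis of $F$ and using \eqref{eq:trace} yields
\eqref{eq:grad}. The right hand side of \eqref{eq:grad} vanishes on $T\Delta$
exactly when $\ell_1(F)=\dots=\ell_N(F)$.

(b) Along a segment with direction $\xi$, the eigenvalues are given by finitely
many analytic functions with derivatives bounded by $\Vert L_\xi\Vert$
\cite[Chapter II, \S6]{Kato}. Two of them either coincide or meet finitely often.
The continuous function $\lambda$ is piecewise one of them, so it is locally
Lipschitz.

Call $X$ regular if $P_X$ has the maximal number of distinct eigenvalues. This
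number is the rank of the matrix $(\tr P_X^{a+b})_{0\le a,b<n}$, so the other
points form a null set. Near a regular point no eigenvalue can split. Therefore
$\lambda$ is analytic there with constant multiplicity, and \eqref{eq:grad} holds
for the full eigenspace.

The Clarke subdifferential at $X_0$ is the convex hull of all limits of
differentials at points tending to $X_0$, where any null set may be avoided
\cite[Theorem 2.5.1]{Cla}. It is thus the convex hull of the functionals on the
right of \eqref{eq:grad}, with $F$ running through the regular limit spaces. By
Carath\'eodory's theorem, it contains $0$ if and only if some convex combination
$\sum_{i=1}^r\theta_i\ell_j(F_i)$ with $r\le N$ is independent of $j$. For
$c_i=\sqrt{\theta_i}$, these sums are the squared edge lengths of
$(c_1\Phi_{F_1},\dots,c_r\Phi_{F_r})$. \EPf

\section{Proof of Proposition \ref{prop:pos} and Theorem \ref{thm:cells}}
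\label{sec:cells}

Downward induction gives $I_{\ge\bc}=\sum_{\mathbf d\ge\bc}\cH_{\mathbf d}$, and
the sum is direct because $\dim\cH_{\mathbf d}=|\mathbf d|$. In particular,
different $\cH_\bc$ annihilate each other. Like all ideals of $\cH$, they are
closed under transposition.

Fix a positive element $h$, and write $\rho_\bc=\rho_\bc(h)$. Let
$\pi_\bc\in\cH_\bc$ be the orthogonal projection onto the eigenspace of $\rho_\bc$
within the block of $\bc$. We study the operator
$$\Theta:\cH\to\cH,\qquad\Theta(z)=hz+zh .$$
By (K2), its matrix in the Kazhdan--Lusztig basis is non-negative. Let
$\Theta_\bc$ be the induced operator on $I_{\ge\bc}/I_{>\bc}\cong\cH_\bc$.

If $\pi_i\in\cH_\bc$ are the spectral projections of $h$ on the block, with
eigenvalues $\mu_i$, then $\Theta$ acts on $\pi_i\cH\pi_j$ by $\mu_i+\mu_j$. Hence
$\Theta_\bc$ is diagonalisable over $\R$. Its highest eigenvalue is $2\rho_\bc$,
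with eigenspace $\pi_\bc\cH\pi_\bc$.

\begin{lem}\label{lem:PF}
Assume that $h_s>0$ for all $s\in S$.
\begin{itemize}
\item[(i)] $b_y$ occurs in $\Theta^k(b_x)$ for some $k\ge0$ if and only if
$x\le y$.
\item[(ii)] $\pi_\bc\cH\pi_\bc=\R\pi_\bc$, and $\pi_\bc\equiv u_\bc$ modulo
$I_{>\bc}$, where $u_\bc$ is a combination of the $b_w$, $w\in\bc$, with all
coefficients strictly positive.
\end{itemize}
\end{lem}

{\bf Proof:} By (K1) and (K2), every $b_u$ occurs in a power of $h$. So $x\le y$
holds if and only if $b_y$ occurs in some $h^ib_xh^j$. Since
$\Theta^k(b_x)=\sum_i\binom ki h^ib_xh^{k-i}$, and there is no cancellation, (i)
follows.

A chain $x\le\dots\le y$ with both ends in $\bc$ stays in $\bc$. So the matrix of
$\Theta_\bc$ is irreducible. By the Perron--Frobenius theorem, $2\rho_\bc$ is
simple and has a strictly positive eigenvector. This proves (ii) up to the sign
of $u_\bc$. The sign is positive by (K2), because $\pi_\bc^2=\pi_\bc$. \EPf

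{\bf Proof of Proposition \ref{prop:pos}:} (a) The $\Gamma$-endomorphisms of the
image of $\pi_\bc$ form the algebra $\pi_\bc\cH\pi_\bc=\R\pi_\bc$. Hence this image
is irreducible.

Let $\bc<\bc'$. By Lemma \ref{lem:PF}(ii), we can define a linear functional
$\psi$ on $\cH$ by
$$\pi_{\bc'}\,z\,\pi_{\bc'}=\psi(z)\,\pi_{\bc'} .$$
It satisfies $\psi\circ\Theta=2\rho_{\bc'}\psi$, and it vanishes on $I_{>\bc'}$.
Modulo $I_{>\bc'}$ we have $u_{\bc'}b_wu_{\bc'}\equiv\psi(b_w)u_{\bc'}$, so (K2)
gives
$$\psi(b_w)\ge0\qquad\text{for all }w\in W.$$
Moreover $\psi(u_{\bc'})=\psi(\pi_{\bc'})=1$, so $\psi(b_y)>0$ for some $y\in\bc'$.
If $w\le\bc'$, then $b_y$ occurs in some $\Theta^k(b_w)$, and
$(2\rho_{\bc'})^k\psi(b_w)=\psi(\Theta^kb_w)>0$. Therefore
\begin{equation}\label{eq:psi}
\psi(b_w)>0\qquad\text{for all }w\le\bc'.
\end{equation}

Now consider the lower cell. We have
$$\Theta(u_\bc)=2\rho_\bc u_\bc+z,$$
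where $z$ is a non-negative combination of the $b_w$ with $w>\bc$. By Lemma
\ref{lem:PF}(i), there is a path from $\bc$ to $\bc'$ along non-zero entries of
$\Theta$. Let $w$ be its first element outside $\bc$. Then $w\le\bc'$, and $b_w$
occurs in $z$, since all coefficients of $u_\bc$ are positive. By \eqref{eq:psi},
$\psi(z)>0$ and $\psi(u_\bc)>0$. Applying $\psi$ gives
$$2(\rho_{\bc'}-\rho_\bc)\,\psi(u_\bc)=\psi(z)>0,$$
and so $\rho_\bc<\rho_{\bc'}$.

(b) If $\bc\le\bc'$, apply (a) to $h+\epsilon\sum_sb_s$ and let $\epsilon\to0$.
Otherwise, take $h=\sum_{w\in\bc}(b_w+b_{w^{-1}})\in I_{\ge\bc}$. It annihilates
$\cH_{\bc'}$, so $\rho_{\bc'}=0$. Its component in $\cH_\bc$ is non-zero, so
$\Theta_\bc\ne0$. The spectral radius of a non-zero, diagonalisable, non-negative
matrix is a positive eigenvalue. Hence $\rho_\bc>0$. \EPf

{\bf Proof of Theorem \ref{thm:cells}:} Since $\sum_sx_s=1/q$, we have
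$$P_X=q^{1/2}h-q^{-1}\Id\qquad\text{with}\quad h=\sum_sx_sb_s .$$
Proposition \ref{prop:pos}(a) gives (b) and the irreducibility in (a).

The matrix $\Theta_\bc$ is linear in $X$, and its highest eigenvalue is simple. So
this eigenvalue and its eigenline depend analytically on $X$. The same is then
true of $\pi_\bc$, the only non-zero idempotent on that line. Thus the character
of $F_\bc(X)$ is continuous in $X$, and hence constant. Finally, $\lambda_\bc$ is
the maximum of the Rayleigh quotient of $P_X$ on a fixed subspace, so it is
convex. This proves (a).

By the continuity of $\pi_\bc$, the space $F_\bc(X)$ lies in every limit space of
$\lambda_\bc$ at $X$. Theorem \ref{thm:gen}(a) and convexity now give (c).

For (d), suppose that $x_s=0$. Then $P_X$ fixes the image of
$e_{S\setminus\{s\}}$, which meets the block non-trivially. So $\lambda_\bc=1$ on
$\partial\Delta$. In the interior $\lambda_\bc<1$, because the graph is connected
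and the block contains no non-zero constant. Hence there is an interior minimum.
Uniqueness follows as in \cite{IP}. If there were two minima, $\lambda_\bc$ would
be constant between them. By analyticity it would be constant on the whole chord
through them, whose ends lie in $\partial\Delta$. This is impossible. \EPf

\section{Proof of Theorem \ref{thm:flags}}\label{sec:flags}

Let $Q_s=(q_s\Id-T_s)/(q_s+1)$. This is an orthogonal projection on
$l^2(G_\emptyset)$, and the image of $e_J$ is $\bigcap_{t\in J}\ker Q_t$. We
identify $l^2(G_J)$ with this image. The operator $e_JT_se_J/q_s$ is stochastic,
$\Gamma$-invariant and supported on the edges of class $s$ of $G_J$. So it is the
simple random walk along these edges, and we obtain
\begin{equation}\label{eq:LX}
L_s=m_s\beta_s^{-2}\,e_JQ_se_J,\qquad L_X=\sum_{s\in K}y_s\,e_JQ_se_J .
\end{equation}

We use the representation theory of dihedral Hecke algebras
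\cite[Theorem 8.3.1]{GP}. For $s\ne t$, the irreducible representations of the
algebra generated by $T_s,T_t$ are real, of dimension one or two. The
two-dimensional ones are indexed by the integers $1\le j<m(s,t)/2$. In them $Q_s$
and $Q_t$ have rank one, and $\tr(T_sT_t)=2\sqrt{q_sq_t}\cos(2\pi j/m(s,t))$. It
follows that $\tr(Q_sQ_t)\le\kappa_{st}^2$, with equality for $j=1$.

Let $Q_{st}$ be the orthogonal projection onto ${\rm im}\,Q_s\cap{\rm im}\,Q_t$. It
equals $Q_sQ_t$ on one-dimensional summands. On two-dimensional summands it
vanishes, and $\Vert Q_sQ_t\Vert^2=\tr(Q_sQ_t)$. Hence
\begin{equation}\label{eq:angle}
\Vert Q_sQ_t-Q_{st}\Vert\le\kappa_{st}.
\end{equation}

Next, $\kappa_{st}\le\cos(\pi/m(s,t))$. For $m(s,t)=3$ we have $q_s=q_t$, and this
reads $q_s/(q_s+1)^2\le1/4$. For $m(s,t)\ge4$ it holds because $q_s+q_t$ and
$2\sqrt{q_sq_t}$ are both at most $\frac12(q_s+1)(q_t+1)$. Since $W$ is finite,
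comparison with its cosine matrix shows that the non-negative matrix $\Id-M$ has
spectral radius less than one. So $M$ is positive definite. Since $W$ is
irreducible, $M^{-1}=\sum_k(\Id-M)^k$ has positive entries.

Let $\cR$ be a Euclidean space with a basis $(n_s)_{s\in S}$ of Gram matrix $M$,
and let $Q_s$ act on it by $p\mapsto\langle p,n_s\rangle n_s$. This defines an
$\cH$-module, the reflection representation of \cite{CIK}. Indeed, $Q_s$ and $Q_t$
vanish on the orthogonal complement of $n_s,n_t$. On the plane of $n_s,n_t$ they
commute if $m(s,t)=2$, and otherwise they give the representation with $j=1$.
Because the Coxeter diagram is connected, $\cR$ is simple, and its inner product
is, up to scale, the only one for which all $Q_s$ are symmetric.

Fix $X\in\inn(\Delta)$. Let $1/\gamma_0$ be the Perron--Frobenius eigenvalue of
$\mathbf y^{-1}C$, and let $\alpha$ be the positive eigenvector with
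$\alpha^\top C\alpha=1$. Thus
\begin{equation}\label{eq:alpha}
\mathbf y\alpha=\gamma_0\,C\alpha .
\end{equation}

\begin{lem}\label{lem:form}
For all $d\in\R^S$ we have $d^\top Md\ge\gamma_0\sum_{s\in K}d_s^2/y_s$. If
equality holds and $d\neq0$, then no entry of $d$ vanishes.
\end{lem}

{\bf Proof:} Let $D$ be diagonal, with entries $1/y_s$ on $K$ and $0$ on $J$. The
non-zero eigenvalues of $M^{-1/2}DM^{-1/2}$, with multiplicities, are those of
$DM^{-1}$, and hence those of $\mathbf y^{-1}C$. The largest is $1/\gamma_0$, and
it is simple. This gives the inequality, with equality exactly on the line
$Md=\gamma_0Dd$. Extend $\alpha$ by zero on $J$. By \eqref{eq:alpha}, this line
contains the strictly positive vector $M^{-1}\alpha$. \EPf

\begin{lem}\label{lem:key}
Let $0\ne f\in l^2(G_J)$ satisfy $L_Xf=\gamma f$ with $\gamma>0$. Then
$\gamma\ge\gamma_0$. If $\gamma=\gamma_0$, then $f$ lies in the image of an
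$\cH$-homomorphism $\cR\to l^2(G_\emptyset)$.
\end{lem}

{\bf Proof:} By \eqref{eq:LX}, $\gamma f-\sum_{s\in K}y_sQ_sf$ lies in $\ker e_J$,
which is the image of $\sum_{t\in J}Q_t$. So it equals $\sum_{t\in J}Q_tg$ for
some function $g$. Put
$$u_s=y_sQ_sf\quad(s\in K),\qquad u_t=Q_tg\quad(t\in J),$$
and $d_s=\Vert u_s\Vert$ for all $s\in S$. Then
$$\gamma f=\sum_{s\in S}u_s,\qquad
\gamma\Vert f\Vert^2=\sum_{s\in K}d_s^2/y_s .$$
For distinct $s,t\in S$ we have
\begin{equation}\label{eq:split}
\langle u_s,u_t\rangle=\langle Q_{st}u_s,Q_{st}u_t\rangle
+\langle u_s,(Q_sQ_t-Q_{st})u_t\rangle .
\end{equation}
The first term is non-negative. It is $y_sy_t\Vert Q_{st}f\Vert^2$ if $s,t\in K$,
and $\Vert Q_{st}g\Vert^2$ if $s,t\in J$. If $s\in K$ and $t\in J$, it vanishes,
since $Q_{st}f=Q_{st}Q_tf=0$. By \eqref{eq:angle}, the second term is at least
$-\kappa_{st}d_sd_t$. With Lemma \ref{lem:form} we obtain
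$$\gamma^2\Vert f\Vert^2=\Big\Vert\sum_su_s\Big\Vert^2\ge d^\top Md
\ge\gamma_0\gamma\Vert f\Vert^2 ,$$
so $\gamma\ge\gamma_0$.

Now let $\gamma=\gamma_0$. Then all $d_s$ are positive, and both estimates for
\eqref{eq:split} are equalities for every pair. For the unit vectors
$v_s=u_s/d_s$, equality in the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:equal}
\langle Q_{st}v_s,Q_{st}v_t\rangle=0,\qquad
(Q_sQ_t-Q_{st})v_t=-\kappa_{st}v_s\qquad(s\ne t).
\end{equation}
We claim that $Q_sv_t=M_{st}v_s$ for all $s,t$. This is clear for $s=t$, and we
use induction on the distance between $s$ and $t$ in the Coxeter diagram.

If the distance is one, then $\kappa_{st}>0$. Applying $Q_{st}$ to the second
equation in \eqref{eq:equal} gives $Q_{st}v_s=0$, and by symmetry $Q_{st}v_t=0$.
Hence $Q_sv_t=-\kappa_{st}v_s$.

If the distance is at least two, then $Q_sQ_t=Q_tQ_s=Q_{st}$. Let $r$ be the
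neighbour of $t$ on a shortest path to $s$. By induction,
$v_t=-\kappa_{rt}^{-1}Q_tv_r$ and $Q_sv_r=M_{sr}v_s$. Therefore
$$Q_{st}v_t=Q_sv_t=-\kappa_{rt}^{-1}Q_tQ_sv_r
=-\kappa_{rt}^{-1}M_{sr}\,Q_{st}v_s .$$
By \eqref{eq:equal}, $Q_{st}v_t$ is also orthogonal to $Q_{st}v_s$. So $Q_sv_t=0$,
which proves the claim.

Thus $n_s\mapsto v_s$ is an $\cH$-homomorphism, and its image contains
$f=\gamma^{-1}\sum_sd_sv_s$. \EPf

{\bf Proof of Theorem \ref{thm:flags}:} A vector of $e_J\cR$ is orthogonal to all
$n_t$ with $t\in J$. It is determined by its inner products $a_s$ with the $n_s$,
$s\in K$. In these coordinates, the squared norm is $a^\top Ca$ and the quadratic
form of $L_X$ is $a^\top\mathbf ya$. So the lowest eigenvalue of $L_X$ on $e_J\cR$
is $\gamma_0$, and it is simple. Its unit eigenvector $p=p(X)$ has the coordinates
$\alpha$.

The semisimple algebra $\cH$ acts faithfully on $l^2(G_\emptyset)$. So
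$\mathcal U={\rm Hom}_\cH(\cR,l^2(G_\emptyset))$ is non-zero, and it is an
irreducible representation of $\Gamma$ by the double centraliser theorem. Since
$G_J$ is connected, $\ker L_X$ consists of the constants. Lemma \ref{lem:key} now
shows that
$$\lambda_1(X)=1-\gamma_0,\qquad
F(X)=\{\iota(p)\mid\iota\in\mathcal U\}\cong\mathcal U .$$
This proves (a). The function $\lambda_1$ is analytic because the
Perron--Frobenius eigenvalue is simple.

Each non-zero $\iota\in\mathcal U$ is a multiple of an isometry. So
$\langle Q_sf,f\rangle=\alpha_s^2\Vert f\Vert^2$ for all $f\in F(X)$. By
\eqref{eq:trace} and \eqref{eq:LX},
$$\ell_s(F(X))=2\alpha_s^2/\beta_s^2 .$$
By \eqref{eq:alpha}, a positive vector $a$ is proportional to $\alpha$ if and only
if $(y_s)$ is proportional to $((Ca)_s/a_s)$. This holds for exactly one
$X\in\inn(\Delta)$, which proves (b).

The multiplicity of $\lambda_1$ is constant. So, by Theorem \ref{thm:gen}(a), $X$
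is critical if and only if $\Phi_{F(X)}$ is equilateral, that is, if and only if
$\alpha$ is proportional to $\beta$. Then \eqref{eq:alpha} reads
$m_sx_s=\gamma_0\beta_s(C\beta)_s$, and summation gives
$\gamma_0=1/\beta^\top C\beta$. By convexity this point is a global minimum, and
any other interior minimum would be critical. On $\partial\Delta$ the edges of
positive weight do not connect $G_J$, so $\lambda_1=1$ there. This proves (c).
\EPf

\section{Proof of the result about the Archimedean solids}\label{sec:arch}

In the thin case, $\cR$ is the usual reflection representation with simple roots
$n_s$. The space $F(X)$ consists of the functions
$wW_J\mapsto\langle wp(X),u\rangle$, $u\in\cR$. By Schur's lemma, the spectral
representation is the orbit map $wW_J\mapsto wp(X)$, up to an isometry. By Theorem
\ref{thm:flags}(b), $p(X)$ runs bijectively through the unit vectors in the open
face of the fundamental chamber with stabiliser $W_J$.

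\smallskip

{\bf Proof of Corollary \ref{cor:arch}:} We use the description of the solids by
Wythoff's construction \cite{CLM}. Eleven of them have symmetry group
$W\in\{A_3,B_3,H_3\}$ and one-skeleton $G_J$ for some $J$. They are the
equilateral orbits of a point in the corresponding face. For these solids,
Theorem \ref{thm:flags} applies directly.

The snub cube and the snub dodecahedron remain. Their symmetry group is the
rotation subgroup $W^+$ of $W=B_3$ or $H_3$. Let $S=\{s_1,s_2,s_3\}$ with
$m(s_1,s_3)=2$. The one-skeleton is $\Cay(W^+,\{s_is_j\mid i\ne j\})$, and the solid
is given by $w\mapsto wp_*$ for a unit vector $p_*$ in the open chamber. Denote
the weights of its three edge classes by $Z=(z_{12},z_{23},z_{13})$.

Let $X$ be an interior weight on $\Cay(W,S)$, and put $\sigma=\sum_ix_i^2$. On
functions supported in $W^+$ we have
$$P_X^2=\sigma\Id+(1-\sigma)P_Z,\qquad
Z=\frac{(x_1x_2,\ x_2x_3,\ 2x_1x_3)}{1-\sigma}.$$
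In logarithmic coordinates modulo scaling, $X\mapsto Z$ is an invertible affine
map. So it is an analytic diffeomorphism between the open simplices.

Since $\Cay(W,S)$ is bipartite, restriction to $W^+$ maps the eigenspace of $P_X$
for $\mu>0$ isomorphically onto the eigenspace of $P_X^2$ on $W^+$ for $\mu^2$.
Also $\lambda_1(X)>0$, because $1/\gamma_0\ge\max_sC_{ss}/(2x_s)\ge3/2$. Hence
$$\lambda_1(Z)=\frac{\lambda_1(X)^2-\sigma}{1-\sigma}$$
is analytic and has multiplicity three. As $W^+$ acts absolutely irreducibly on
$\R^3$, the spectral representation is $w\mapsto wp(X)$. Exactly one weight $Z_0$
has $p(X)=p_*$. It is critical by Theorem \ref{thm:gen}(a), and so it is a global
minimum.

Let $Z'$ be any critical point, so that $\lambda_1(Z')=\lambda_1(Z_0)$. Let $F$ be
the eigenspace at $Z_0$, and let $\ell$ be the common squared edge length of
$\Phi_F$. By \eqref{eq:trace}, the mean Rayleigh quotient of $P_Z$ over an
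orthonormal basis of $F$ equals $1-\ell/2$ for every $Z$. For $Z=Z'$ this mean is
therefore $\lambda_1(Z')$. Since $F$ is orthogonal to the constants, $F$ is also
the eigenspace at $Z'$. The two orbit maps thus differ by an isometry commuting
with $W^+$, that is, by $\pm\Id$. Both base points lie in the open chamber, so they
coincide, and $Z'=Z_0$.

For all thirteen solids, \eqref{eq:trace} gives the minimal value $1-\ell/2$. The
spectral representation lies on the unit sphere, so $\ell=1/r^2$. \EPf

\begin{thebibliography}{99}

\bibitem{Cla} F. H. Clarke, {\em Optimization and nonsmooth analysis}, Wiley, 1983.

\bibitem{CLM} H. S. M. Coxeter, M. S. Longuet-Higgins and J. C. P. Miller,
{\em Uniform polyhedra}, Philos. Trans. Roy. Soc. London A 246 (1954).

\bibitem{CIK} C. W. Curtis, N. Iwahori and R. Kilmoyer, {\em Hecke algebras and
characters of parabolic type of finite groups with $(B,N)$-pairs}, Publ. Math.
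IH\'ES 40 (1971).

\bibitem{DJ} J. Dymara and T. Januszkiewicz, {\em Cohomology of buildings and
their automorphism groups}, Invent. Math. 150 (2002).

\bibitem{EW} B. Elias and G. Williamson, {\em The Hodge theory of Soergel
bimodules}, Ann. of Math. 180 (2014).

\bibitem{Fla} H. Flanders, {\em On spaces of linear transformations with bounded
rank}, J. London Math. Soc. 37 (1962).

\bibitem{GP} M. Geck and G. Pfeiffer, {\em Characters of finite Coxeter groups and
Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{GKKN} T. Gomyou, T. Kobayashi, T. Kondo and S. Nayatani, {\em Optimal
embedding and spectral gap of a finite graph}, arXiv:2002.03584.

\bibitem{GHW} F. G\"oring, C. Helmberg and M. Wappler, {\em Embedded in the shadow
of the separator}, SIAM J. Optim. 19 (2008).

\bibitem{GST} J. Gouveia, S. Steinerberger and R. R. Thomas, {\em Conformal
rigidity and spectral embeddings of graphs}, arXiv:2506.20541.

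\bibitem{Hak} T. Hakobyan, {\em The ordering of energy levels for $SU(n)$ symmetric
antiferromagnetic chains}, Nuclear Phys. B 699 (2004).

\bibitem{ILLP} I. Ivrissimtzis, C. Lange, S. Liu and N. Peyerimhoff,
{\em Polyhedral volume ratios, Izmestiev's Colin de Verdi\`ere matrices and
spectral gaps}, arXiv:2410.02494.

\bibitem{IP} I. Ivrissimtzis and N. Peyerimhoff, {\em Spectral representations of
vertex transitive graphs, Archimedean solids and finite Coxeter groups},
arXiv:1106.2509.

\bibitem{Izm} I. Izmestiev, {\em The Colin de Verdi\`ere number and graphs of
polytopes}, Israel J. Math. 178 (2010).

\bibitem{JR} D. Jakobson and I. Rivin, {\em Extremal metrics on graphs I},
arXiv:math/0001169.

\bibitem{Kas} M. Kassabov, {\em Subspace arrangements and property T}, Groups Geom.
Dyn. 5 (2011).

\bibitem{Kato} T. Kato, {\em Perturbation theory for linear operators}, Springer,
1995.

\bibitem{KL} D. Kazhdan and G. Lusztig, {\em Representations of Coxeter groups and
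Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{KM} T. Kildetoft and V. Mazorchuk, {\em Special modules over positively
based algebras}, arXiv:1601.06975.

\bibitem{LM} E. Lieb and D. Mattis, {\em Theory of ferromagnetism and the ordering
of electronic energy levels}, Phys. Rev. 125 (1962).

\bibitem{Lus} G. Lusztig, {\em Special representations of Weyl groups: a positivity
property}, arXiv:1602.02106.

\bibitem{NSS} B. Nachtergaele, W. Spitzer and S. Starr, {\em Ferromagnetic ordering
of energy levels}, J. Stat. Phys. 116 (2004).

\bibitem{Niu} A. Niu, {\em Conformal rigidity of graphs: subdifferentials and
orbit-isometries}, arXiv:2605.15017.

\bibitem{PT} R. Petrides and D. Tewodrose, {\em Critical metrics of eigenvalue
functionals via Clarke subdifferential}, arXiv:2403.07841.

\bibitem{ST} S. Steinerberger and R. R. Thomas, {\em Conformally rigid graphs},
arXiv:2402.11758.

\bibitem{Win} M. Winter, {\em Eigenpolytopes, spectral polytopes and
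edge-transitivity}, arXiv:2009.02179.

\end{thebibliography}

\end{document}
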